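# A short proof of the structure theorem for port-Hamiltonian operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picard, Trostorff, Watson and Waurick proved that a port-Hamiltonian operator $P\partial_x$ on a finite family of intervals is congruent to $\partial_x$. We prove their theorem in full by a single substitution in an integral. On bounded intervals we give a second, one-line proof that needs no diagonalisation: multiply the odd part of the function by $P$. We then give short proofs of their classification of boundary conditions and of their boundary control theorem, the latter with improved, optimal exponents.

## 1. The theorem, earlier proofs, and what is new

Let $I_1,\dots,I_N$ be non-empty open intervals, none equal to $\mathbb R$. Put
$$X=\bigoplus_k L^2(I_k),\qquad X^1=\bigoplus_k H^1(I_k),$$
and let $\partial$ be the componentwise derivative, with domain $X^1$. Scalars are real until Section 6. Extension by zero embeds $X$ in $L^2(\mathbb R)^N$, and a matrix is *compatible* if it leaves $X$ invariant. Throughout, $P\in\mathbb R^{N\times N}$ is symmetric, invertible and compatible.

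The *reference intervals* are $(-\frac12,\frac12)$, $(-\frac12,\infty)$ and $(-\infty,\frac12)$. We write $Y=L^2(n,m_+,m_-)$ for the sum of $n$, $m_+$ and $m_-$ copies of their $L^2$ spaces, and $Y^1$ for the corresponding $H^1$ space. Let $\psi_k$ be the increasing affine bijection from a reference interval onto $I_k$, taken to be a translation if $I_k$ is unbounded. Then $(\Psi u)_k=\sqrt{\psi_k'}\;u_k\circ\psi_k$ defines a unitary operator.

The main theorem of [1], Theorem 3.2 there, is the following.

**Theorem A.** *There are integers $n,m_+,m_-\ge0$ with sum $N$ and a bounded invertible operator $\mathcal V:X\to L^2(n,m_+,m_-)$ such that*
$$\mathcal V P\partial\,\mathcal V^*=\partial,$$
*with equality of domains. One can take $\mathcal V$ to be a product of constant matrices, $\Psi$, and a diagonal operator whose entries are identities and reflections.*

**Earlier proofs.** The only proof of Theorem A that I know is the one in [1]. It diagonalises $P$ orthogonally, applies a separate proposition on unitary rescaling, reflects and permutes components, and normalises by a matrix square root. It follows the operator through three intermediate diagonal forms. To apply the theorem to boundary conditions, a further lemma [1, Lemma 4.2] determines how a congruence acts on boundary values.

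The resulting generation criterion (Theorem C below) goes back to Le Gorrec, Zwart and Maschke [2]; see also [3, 4, 5]. Other approaches use boundary data spaces [6], boundary triplets [7], boundary systems [8] or boundary quadruples [9]. The recent treatments [10, 11] quote the criterion and convert it into a parametrisation by contractions, using spectral subspaces and square roots. The control theorem of [1] is deduced from Picard's theory of evolutionary equations [12].

**What is new.**

1. Section 2 proves all of Theorem A by one computation with the form $\int Pu'\cdot v$. This form is invariant under increasing changes of variable, so eigenvalues, the rescaling proposition and the intermediate operators are unnecessary. The idea of reflecting the negative components is from [1].
2. Section 3 shows that on a bounded interval $u\mapsto u_{\rm even}+Pu_{\rm odd}$ is already a congruence. The even/odd splitting is due to Picard [13] and Trostorff [6], and is recalled in [1, Theorem 3.4]. Its use to eliminate $P$ appears to be new. The boundary values of this map are explicit, so neither the trace lemma of [1] nor a spectral splitting is needed for the generation criterion.
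3. In the control theorem, the numbers of time derivatives lost in the state, the boundary values and the $H^1$ norm drop from $1,2,2$ to $\frac12,1,\frac32$. These values are optimal.

Sections 4 and 5 reprove the known classification results, to show that no work has been moved into the applications. No result of [1] is used anywhere. We need only elementary linear algebra, calculus in $H^1$ of an interval, the Neumann series and, in Section 6, Plancherel's theorem.

## 2. Proof of Theorem A

Call a bounded bijection $U:X\to Y$ a *congruence* if $UX^1=Y^1$ and
$$\langle (Uu)',Uv\rangle=\langle Pu',v\rangle\qquad(u\in X^1,\ v\in X).\tag{1}$$
This says that $U^*\partial U=P\partial$, with equality of domains. So it suffices to find a congruence and put $\mathcal V=(U^*)^{-1}$.

If $P_{jk}\ne0$, compatibility gives $I_k\subseteq I_j$, and symmetry gives $I_k=I_j$. Thus $P$ is block diagonal, with one block for each distinct interval. Completing squares in each block (Lagrange's reduction) gives
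$$P=S^T\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_N)\,S,\qquad \varepsilon_k=\pm1,$$
where $S$ is invertible and has the same blocks. Define
$$(Uu)_k=(Su)_k\circ\varphi_k,\qquad \varphi_k(t)=\psi_k(\varepsilon_kt).$$
The domain $J_k$ of $\varphi_k$ is a reference interval, because reflection permutes the reference intervals. So, after a permutation $Q$ of the components, $U$ is a bounded bijection onto some $L^2(n,m_+,m_-)$, and $UX^1=Y^1$. The substitution $x=\varphi_k(t)$ gives
$$\langle (Uu)',Uv\rangle
=\sum_k\int_{J_k}\big((Su)_k'\,(Sv)_k\big)(\varphi_k(t))\,\varphi_k'(t)\,dt
=\sum_k\varepsilon_k\int_{I_k}(Su)_k'\,(Sv)_k\,dx
=\langle Pu',v\rangle .$$
This is (1).

For the product form, let $(Rf)_k(t)=f_k(\varepsilon_kt)$ and let $B$ be the constant matrix $\operatorname{diag}\big((\psi_k')^{-1/2}\big)S$. By definition $U=QR\Psi B$. Since $Q$, $R$ and $\Psi$ are unitary, $\mathcal V=QR\Psi(B^T)^{-1}$. ∎

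## 3. Bounded intervals need no diagonalisation

For a function $u$ on $(-\frac12,\frac12)$, let $u_e$ and $u_o$ be its even and odd parts.

**Proposition 1.** *On $L^2(-\frac12,\frac12)^N$, the map $Uu=u_e+Pu_o$ is a congruence.*

*Proof.* The inverse is $u\mapsto u_e+P^{-1}u_o$, and both maps are bounded and preserve $H^1$. Differentiation exchanges even and odd functions, and these are orthogonal to each other. Hence
$$\langle u_e'+Pu_o',\,v_e+Pv_o\rangle=\langle Pu_e',v_o\rangle+\langle Pu_o',v_e\rangle=\langle Pu',v\rangle.\qquad∎$$

On $(a,b)$, first compose $u$ with the increasing affine map $(-\frac12,\frac12)\to(a,b)$. This does not change $\int Pu'\cdot v$. Applied block by block, Proposition 1 therefore gives a congruence for every family of bounded intervals.

## 4. All m-accretive boundary conditions

An operator $A$ on a Hilbert space is *accretive* if $\operatorname{Re}\langle Au,u\rangle\ge0$ on its domain. It is *m-accretive* if, in addition, $1+A$ is onto. By the Lumer–Phillips theorem, this is equivalent to $-A$ generating a contraction semigroup. A bounded operator $G$ is *coercive* if $\operatorname{Re}\langle Gu,u\rangle\ge c\|u\|^2$ for some $c>0$.

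The following lemma is the usual method of continuity.

**Lemma 2.** *If $A$ is accretive and $G_0+A$ is onto for one coercive $G_0$, then $G_1+A$ has a bounded inverse for every coercive $G_1$.*

*Proof.* The operators $G_t=(1-t)G_0+tG_1$, $0\le t\le1$, have a common coercivity constant $c$, so $\|(G_t+A)u\|\ge c\|u\|$. If $G_t+A$ is onto, its inverse has norm at most $1/c$. By the Neumann series, $G_s+A$ is then onto whenever $|s-t|\,\|G_1-G_0\|<c$. Finitely many steps lead from $0$ to $1$. ∎

Put $p=n+m_-$ and $q=n+m_+$. For $v\in Y^1$, let $v_+\in\mathbb R^p$ and $v_-\in\mathbb R^q$ list its values at the finite right and left endpoints. Piecewise linear functions show that all pairs $(v_+,v_-)$ occur.

Let $U$ be either of the congruences above, and set $\Gamma_\pm u=(Uu)_\pm$. By (1) and integration by parts,
$$\langle Pu',v\rangle+\langle u,Pv'\rangle=\Gamma_+u\cdot\Gamma_+v-\Gamma_-u\cdot\Gamma_-v\qquad(u,v\in X^1).\tag{2}$$
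For $M\in\mathbb R^{q\times p}$, let $A_M$ be the restriction of $P\partial$ to $\ker(\Gamma_-+M\Gamma_+)$. The case $P=1$, $U=1$ of the next result contains [1, Theorem 2.8].

**Theorem B.** *Let $A$ be a linear restriction of $P\partial$.*

*(a) $A$ is accretive if and only if $A\subseteq A_M$ for some $M$ with $\|M\|\le1$.*

*(b) The following are equivalent: $A=A_M$ with $\|M\|\le1$; $A$ is m-accretive; $A$ is maximal among accretive linear relations.*

*(c) For every $M$, the adjoint $A_M^*$ is $-P\partial$ restricted to $\ker(\Gamma_++M^T\Gamma_-)$.*

*Proof.* (a) By (2), accretivity means that $|\Gamma_-u|\le|\Gamma_+u|$ on $\operatorname{dom}A$. In that case $\Gamma_+u\mapsto-\Gamma_-u$ is a well-defined contraction on a subspace of $\mathbb R^p$. Extend it by zero on the orthogonal complement to get $M$. The converse is immediate.

(b) Let $\|M\|\le1$, and let $D$ be $\partial$ on $\{v\in Y^1:v_-+Mv_+=0\}$. It is accretive, so $1+D$ is injective. We show that $1+D$ is onto by a classical dimension count (compare [4]).

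For $f\in Y$, extended by zero, the equation $v+v'=f$ has the solution $v_k(x)=\int_{-\infty}^xe^{y-x}f_k(y)\,dy$ in $Y^1$. The homogeneous solutions form a space of dimension $q$, since $e^{-x}$ is square integrable exactly when the left endpoint is finite. On that space the map $v\mapsto v_-+Mv_+\in\mathbb R^q$ is injective, hence onto. We can therefore meet the boundary condition by adding a homogeneous solution.

Thus $U^*U+A_M=U^*(1+D)U$ is onto, and $A_M$ is m-accretive by Lemma 2.

Next let $A$ be m-accretive, and let $(u,f)$ belong to an accretive extension of $A$. Solve $v+Av=u+f$. Then $0\le\langle f-Av,u-v\rangle=-\|u-v\|^2$, so $(u,f)=(v,Av)$. Hence $A$ is maximal. Finally, a maximal accretive $A$ equals some $A_M$ with $\|M\|\le1$, by (a).

(c) Test functions lie in $\operatorname{dom}A_M$, so $A_M^*\subseteq-P\partial$. For $u\in\operatorname{dom}A_M$, the right side of (2) is $\Gamma_+u\cdot(\Gamma_+v+M^T\Gamma_-v)$, and $\Gamma_+u$ ranges over all of $\mathbb R^p$. ∎

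**Hamiltonian densities.** Let $\mathcal H$ be bounded, self-adjoint and coercive on $X$, and let $P_0$ be bounded and skew-adjoint. Give $X$ the inner product $\langle x,y\rangle_{\mathcal H}=\langle x,\mathcal Hy\rangle$. By (1),
$$\langle P\partial\mathcal Hx,y\rangle_{\mathcal H}=\langle\partial U\mathcal Hx,U\mathcal Hy\rangle,$$
so $P\partial\mathcal H$ is also congruent to $\partial$. For $\mathcal A=(A+P_0)\mathcal H$ we have
$$\langle\mathcal Ax,x\rangle_{\mathcal H}=\langle A\mathcal Hx,\mathcal Hx\rangle,\qquad 1+\mathcal A=(\mathcal H^{-1}+P_0+A)\mathcal H.\tag{3}$$
By (3) and Lemma 2, $\mathcal A$ is accretive, or m-accretive, exactly when $A$ is.

**Remark.** On half-lines, a decomposition into signed squares cannot be avoided. If every $I_k$ is $(0,\infty)$ and $U$ is any congruence, then (2) with $u=v=e^{-x}\xi$ gives $P\xi\cdot\xi=|\Gamma_-u|^2-|\Gamma_+u|^2$. So Theorem A itself yields such a decomposition.

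## 5. The matrix criterion

From now on every $I_k$ equals a bounded interval $(a,b)$, and $U$ is the congruence of Section 3. Put
$$\gamma u=\begin{pmatrix}u(b)\\u(a)\end{pmatrix},\qquad F_P=\begin{pmatrix}-P&P\\1&1\end{pmatrix},\qquad C=F_P^{-1}F_1,$$
where $1$ is the $N\times N$ identity matrix. The definition of $U$ gives
$$\Gamma_\pm u=\tfrac12\big(u(b)+u(a)\big)\pm\tfrac12P\big(u(b)-u(a)\big).$$
Taking the difference and the sum, we obtain
$$F_1\begin{pmatrix}\Gamma_+u\\\Gamma_-u\end{pmatrix}=F_P\gamma u,\qquad\text{that is,}\qquad \gamma u=C\begin{pmatrix}\Gamma_+u\\\Gamma_-u\end{pmatrix}.\tag{4}$$
In the language of [2], $U$ preserves the boundary flow and effort.

For $W\in\mathbb R^{N\times2N}$, let $A^W$ be the restriction of $P\partial$ to $\ker W\gamma$.

**Theorem C** ([1, Theorem 4.1]). *Let $A$ be a linear restriction of $P\partial$, and let $\mathcal A=(A+P_0)\mathcal H$ as above. The following are equivalent.*

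*(i) $\mathcal A$ is m-accretive.*

*(ii) $\mathcal A$ is accretive and $A=A^W$ for some $W\in\mathbb R^{N\times2N}$.*

*(iii) $A=A^W$ for some $W\in\mathbb R^{N\times2N}$ of rank $N$ such that*
$$WF_P^{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix}(WF_P^{-1})^T\ge0.$$

*Every $W$ as in (ii) or (iii) satisfies $WC=L\,(M\ \ 1)$ with $L$ invertible and $\|M\|\le1$.*

*Proof.* By (3) we may take $\mathcal A=A$. Given $W$, write $WC=(K\ \ L)$, so that $W\gamma=K\Gamma_++L\Gamma_-$ by (4). Consider the condition
$$L\text{ is invertible and }M:=L^{-1}K\text{ satisfies }\|M\|\le1.\tag{$*$}$$
Under $(*)$ we have $A^W=A_M$, and every contraction $M$ arises in this way, from $W=(M\ \ 1)C^{-1}$. By Theorem B, it suffices to show that the conditions on $W$ in (ii) and (iii) are each equivalent to $(*)$.

By (2), $A^W$ is accretive exactly when $K\xi+L\eta=0$ implies $|\eta|\le|\xi|$. Taking $\xi=0$ shows that this forces $L$ to be invertible. It then says precisely that $\|L^{-1}K\|\le1$.

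Since $F_1^{-1}=\frac12F_1$, we have $WF_P^{-1}=\frac12(L-K\ \ \ L+K)$. So the matrix in (iii) equals $\frac12(LL^T-KK^T)$. If it is nonnegative, then $L^Ty=0$ implies $K^Ty=0$, and rank $N$ then gives $y=0$. Thus (iii) forces $L$ to be invertible. For invertible $L$ the rank condition is automatic, and
$$LL^T-KK^T=L(1-MM^T)L^T$$
is nonnegative exactly when $\|M\|\le1$. ∎

## 6. Boundary control

We now complexify all spaces and fix $\rho>0$. For a Hilbert space $Z$, the Fourier–Laplace transform
$$\hat f(z)=(2\pi)^{-1/2}\int_{\mathbb R}e^{-zt}f(t)\,dt,\qquad \operatorname{Re}z=\rho,$$
is unitary from $L^2(\mathbb R,e^{-2\rho t}dt;Z)$ onto $L^2(\rho+i\mathbb R;Z)$. It turns $\partial_t$ into multiplication by $z$. For $s\in\mathbb R$, let $H^s_\rho(Z)$ be the weighted Sobolev space with norm $\||z|^s\hat f\|_{L^2}$.

Let $M_0=M_0^*$ and $M_1$ be bounded operators on $X$ such that $\rho M_0+M_1$ is coercive, with constant $c$. This holds under the hypotheses of [1, Theorem 4.11], where $M_0\ge0$ and $\rho_0M_0+M_1$ is coercive for some $\rho_0\le\rho$. Consider
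$$(\partial_tM_0+M_1+P\partial)w=0,\qquad W\gamma w=g.\tag{5}$$
If $w\in H^r_\rho(X)$ satisfies the first equation, then $w\in H^{r-1}_\rho(X^1)$, so the second equation makes sense. The state in [1] is $x=\mathcal H^{-1}w$.

**Theorem D.** *Let $A^W$ be m-accretive and $s\in\mathbb R$. For every $g\in H^s_\rho(\mathbb C^N)$, problem (5) has exactly one solution in $\bigcup_rH^r_\rho(X)$. It satisfies*
$$\|w\|_{H_\rho^{s-1/2}(X)}+\|\gamma w\|_{H_\rho^{s-1}(\mathbb C^{2N})}+\|w\|_{H_\rho^{s-3/2}(X^1)}\le \mathrm{const}\cdot\|g\|_{H^s_\rho(\mathbb C^N)}.$$
*Under these hypotheses, none of the three exponents on the left can be increased.*

This contains [1, Theorem 4.11], which treats $s=-k$ with $k\in\mathbb N$ and has the exponents $s-1$, $s-2$, $s-2$.

*Proof.* After the transform, and dropping the hats, (5) says that for almost every $z$
$$(G_z+P\partial)w=0,\qquad W\gamma w=g,\qquad\text{where } G_z=zM_0+M_1.\tag{6}$$
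Each $G_z$ is coercive with constant $c$, so $G_z+A^W$ is invertible by Lemma 2. By Theorem C, $W\gamma=L(M\Gamma_++\Gamma_-)$ with $L$ invertible and $\|M\|\le1$. In particular, $W\gamma$ has a linear right inverse $E:\mathbb C^N\to X^1$. The unique solution of (6) is
$$w=Eg-(G_z+A^W)^{-1}(G_z+P\partial)Eg.$$
It depends continuously on $z$ in $X$, and by (6) also in $X^1$.

In the estimates below, constants are independent of $z$ and $g$. The boundary condition gives $|\Gamma_-w|-|\Gamma_+w|\le|L^{-1}g|$. Pairing (6) with $w$ and using (2), we get
$$2c\|w\|^2\le|\Gamma_-w|^2-|\Gamma_+w|^2\lesssim|g|\,|\gamma w|.\tag{7}$$
The differential equation and the elementary trace inequality give
$$\|w\|_{H^1}\lesssim|z|\,\|w\|,\qquad |\gamma w|^2\lesssim\|w\|\,\|w\|_{H^1}\lesssim|z|\,\|w\|^2.$$
Together with (7), these yield
$$\|w\|\lesssim|z|^{1/2}|g|,\qquad|\gamma w|\lesssim|z|\,|g|,\qquad\|w\|_{H^1}\lesssim|z|^{3/2}|g|.\tag{8}$$
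Weighting, squaring and integrating in $z$ proves existence and the estimate. Uniqueness follows from uniqueness in (6), and it implies that real data give real solutions.

For optimality, take $N=1$, $P=1$, $(a,b)=(0,2\pi)$, $M_1=0$ and $W\gamma w=w(0)-w(2\pi)$. Define $M_0e^{ikx}=\mu_ke^{ikx}$, where
$$\mu_0=1,\qquad\mu_k=2^{-j}|k|\quad\text{for }2^j\le|k|<2^{j+1},\ j\ge0.$$
This operator is real and self-adjoint, and $1\le M_0\le2$. Integration by parts in (6) shows that the Fourier coefficients of $w$ satisfy
$$(z\mu_k+ik)\,w_k=g/(2\pi).$$
Let $z=\rho+i(\tau-2^j)$ with $0\le\tau\le1$. For the $2^j$ indices with $2^j\le k<2^{j+1}$, the factor on the left equals $\mu_k(\rho+i\tau)$, which is bounded independently of $j$. Hence
$$\|w\|^2\gtrsim2^j|g|^2\gtrsim|z|\,|g|^2.$$
Now (7) gives $|\gamma w|\gtrsim|z|\,|g|$, and (6) gives $\|w'\|=|z|\,\|M_0w\|\gtrsim|z|^{3/2}|g|$. So all three bounds in (8) are attained, up to constants, on these segments. Take $\hat g$ to be the indicator function of the $j$th segment together with its complex conjugate, and let $j\to\infty$. This shows that no exponent can be increased. ∎

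The operator $M_0$ in this example is non-local, as [1] allows. No optimality is claimed within the smaller class of multiplication operators.
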